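\documentclass[leqno, letterpaper, 11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{fullpage}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cR}{{\mathcal R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\definecolor{dred}{rgb}{0.7, 0, 0}

\title{Fences and Contours in Polluted Modified Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let each site of the square lattice independently start out occupied with probability $p$, closed with probability $q$, and open otherwise. An open site becomes occupied once it has both a horizontal and a vertical occupied neighbor. Gravner, Holroyd, Lee and Sivakoff proved that, for small $p$, the final density falls from near $1$ to near $0$ when $q$ is of order $p^2/\log p^{-1}$, up to a power of $\log\log p^{-1}$. We give short proofs of both halves of their result. One uses a single path in oriented percolation, and the other a single union bound over contours. The second proof also removes the power of $\log\log p^{-1}$, which answers a question of theirs.
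\end{abstract}

\section{Introduction}

Polluted bootstrap percolation describes growth from sparse random seeds among sparse permanent obstacles. At time $0$, the sites of $\bZ^2$ are independently \emph{occupied} (or infected) with probability $p$, \emph{closed} with probability $q$, and \emph{open} with probability $1-p-q$. Only open sites ever change their state. Under the \emph{standard} rule, an open site becomes occupied one step after any two of its four nearest neighbors are occupied. Under the \emph{modified} rule, which is our subject, one of the two must be a horizontal neighbor and the other a vertical neighbor.

Without pollution, that is, for $q=0$, the model goes back to \cite{CLR}. Any positive density of seeds then fills the plane \cite{vE}, and the scale on which this happens was determined in \cite{AL, Hol}. Finer asymptotics distinguish the two rules \cite{Har, HMT}. See \cite{Mor} for a survey.

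Closed sites were added by Gravner and McDonald \cite{GM}. They showed that, for the standard rule and $p,q\to0$, the final density tends to $1$ if $q/p^2$ stays below a small constant and to $0$ if it stays above a large one. Later work treats higher dimensions \cite{GH, GHS} and related dynamics \cite{GS, FGS}. For the modified rule, Gravner, Holroyd, Lee and Sivakoff \cite{GHLS} established a logarithmic correction: as $p,q\to 0$,
\begin{equation}\label{eq:GHLS}
\bP(\text{the origin is eventually occupied})\to
\begin{cases}
0 & \text{if } q\ge Cp^2/\log p^{-1},\\
1 & \text{if } q\le p^2/\bigl(\log p^{-1}\,(\log\log p^{-1})^4\bigr),
\end{cases}
\end{equation}
where $C$ is a large constant. They traced the correction to \emph{chimneys}, which are unoccupied segments of width one that end at a closed site, and they asked whether the iterated logarithm is needed. We give a simpler proof of \eqref{eq:GHLS}, which also shows that it is not. Both theorems below concern the modified rule.

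\begin{theorem}\label{thm:ub}
There is a constant $C>0$ such that
$$
\bP(\text{the origin is eventually occupied})\to 0
$$
as $q\to0$ with $q\ge Cp^2/\log p^{-1}$.
\end{theorem}

\begin{theorem}\label{thm:lb}
There is a constant $c>0$ such that, for all small enough $p>0$ and all $q\le cp^2/\log p^{-1}$,
$$
\bP(\text{the origin is eventually occupied})\ge 1-\frac{2}{\log p^{-1}}.
$$
\end{theorem}

The proof of Theorem~\ref{thm:ub} in \cite{GHLS} builds a staircase that resists occupation from one side. It then relies on the methods of \cite{GHS, GS} to close such staircases into a shell by duality, to bound the growth inside the shell, and to compare two dynamics with different boundary conditions. We keep the block dimensions of \cite{GHLS}, and our Lemma~\ref{lemma:safe} is a version of their Lemma~2.1. However, we let the chimneys point alternately up and down. The resulting \emph{fence} stays unoccupied whatever happens on either side of it, so none of these three further steps is required. From percolation theory we use only two standard facts, stated in Section~\ref{sec:ub}.

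The second half of \eqref{eq:GHLS} is proved in \cite{GHLS} by a rescaling to boxes that satisfy six conditions, within which the closed sites are eliminated one at a time. We use a Peierls argument on the final configuration instead. The boundary of the set of never occupied sites can turn right only at closed sites, at most twice at each, and its left and right turns must nearly balance. The role of closed sites as corners of blocking paths goes back to \cite{GM}. Bounding the free steps of a contour by its costly ones is in the spirit of Toom's argument \cite{Too}, which was applied to bootstrap percolation in \cite{HS}. The combination of a large seed with ergodicity is as in \cite{vE}.

Sections~\ref{sec:ub} and~\ref{sec:lb} contain the two proofs and are independent of each other. In both, $\lambda=\log p^{-1}$, and $H$ is the set of sites that are never occupied, including the closed ones. A set is \emph{vacant} if it contains no initially occupied site. Closing open sites can only enlarge $H$, so we may take $q=Cp^2/\lambda$ in Theorem~\ref{thm:ub} and $q=cp^2/\lambda$ in Theorem~\ref{thm:lb}. The assumptions of Theorem~\ref{thm:ub} force $p\to0$, so $p$ is small throughout.

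\section{Fencing off the infection}\label{sec:ub}

For a constant $\epsilon>0$ to be chosen, put $w=\lfloor \lambda/(50p)\rfloor$ and $h=\lfloor \epsilon/p\rfloor$, and tile $\bZ^2$ by the \emph{blocks}
$$
B_{i,j}=\bigl((2w+1)i,\,hj\bigr)+\bigl([-w,w]\times[0,h-1]\bigr),\qquad (i,j)\in\bZ^2.
$$
With $s=(-1)^i$, call $B_{i,j}$ \emph{safe} if:
\begin{itemize}
\item[(S1)] some column of the rectangle $B_{i,j-3}\cup\dots\cup B_{i,j+3}$ is vacant and has a closed site in $B_{i,j+3s}$; and
\item[(S2)] some row of the rectangle $B_{i-1,j-s}\cup B_{i,j-s}\cup B_{i+1,j-s}$ is vacant.
\end{itemize}
As $1-p\ge e^{-2p}$, a set of at most $\lambda/(4p)$ sites is vacant with probability at least $\sqrt p$. For $r$ disjoint such sets, therefore,
\begin{equation}\label{eq:vacant}
\bP(\text{none of the $r$ sets is vacant})\le e^{-r\sqrt p}.
\end{equation}

\begin{lemma}\label{lemma:safe}
For every $\eta>0$ there are $\epsilon$ and $C$ such that, for $q=Cp^2/\lambda$ and small $p$, each block is safe with probability at least $1-\eta$.
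\end{lemma}

\begin{proof}
Condition on the set of closed sites. Every other site is then initially occupied with probability $p/(1-q)\le 2p$. If $B_{i,j+3s}$ has a closed site, choose one. Its column of $7h$ sites fails to be vacant with conditional probability at most $14\epsilon$. Applying \eqref{eq:vacant} to (S2), we see that $B_{i,j}$ is unsafe with probability at most
$$
e^{-q(2w+1)h}+14\epsilon+e^{-h\sqrt p}.
$$
As $p\to0$, this tends to $e^{-C\epsilon/25}+14\epsilon$. Take $\epsilon$ small and then $C$ large.
\end{proof}

\begin{lemma}\label{lemma:stable}
Let $F$ be a vacant set, each site of which belongs to $H$ or has two opposite neighbors in $F$. Then $F\subset H$.
\end{lemma}

\begin{proof}
Otherwise, take a site of $F$ that becomes occupied at the earliest time. This time is positive. One step earlier, both horizontal neighbors or both vertical neighbors of the site were unoccupied, which contradicts the rule.
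\end{proof}

A \emph{safe path from level $j_0$} is a doubly infinite sequence of safe blocks $B_{i,j_i}$, $i\in\bZ$, with $|j_{i+1}-j_i|=1$ for all $i$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \a/\b/\y in {0/-1.2/0.5, 2.2/1.6/-0.3, 4.6/-0.9/0.9, 6.6/1.8/0.1, 9.2/-1.3/0.55, 11.2/1.3/-0.6}{
  \draw[very thick] (\a,\b)--(\a,\y);
  \node[color=dred] at (\a,\b) {\Large$\boldsymbol\times$};
}
\foreach \u/\v/\y in {-1/2.2/0.5, 0/4.6/-0.3, 2.2/6.6/0.9, 4.6/9.2/0.1, 6.6/11.2/0.55, 9.2/12.2/-0.6}{
  \draw[very thick] (\u,\y)--(\v,\y);
}
\fill (6.6,0.1) circle (2.2pt);
\node[below] at (6.6,0.05) {$(a_i,y_i)$};
\node[right] at (6.8,1.8) {$(a_i,b_i)$};
\end{tikzpicture}
\caption{A fence, with closed sites shown as crosses. Each segment is vacant, and each of its ends is closed or lies in the interior of another segment.}
\label{fig:fence}
\end{figure}

\begin{lemma}\label{lemma:fence}
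If there is a safe path from level $j_0$, then $H$ contains a whole row of $B_{0,j_0-1}$.
\end{lemma}

\begin{proof}
For the block $B_{i,j_i}$, let $(a_i,b_i)$ be a closed site as in (S1), and let $y_i$ be the height of a row as in (S2). The $i$th \emph{post} is the vertical segment from $(a_i,b_i)$ to $(a_i,y_i)$. The $i$th \emph{rail} is $[a_{i-1},a_{i+1}]\times\{y_i\}$. Both are vacant. Let $F$ be the union of all posts and rails (Figure~\ref{fig:fence}). To apply Lemma~\ref{lemma:stable}, we need only check the ends of these segments.

One end of the $i$th post is closed, and the other is interior to the $i$th rail. Next, let $i$ be even and $k=i\pm1$. Since $|j_k-j_i|=1$, we have
$$
j_k-3<j_i-1<j_k+1<j_i+3,\qquad\text{and hence}\qquad b_k<y_i<y_k<b_i.
$$
So the end $(a_k,y_i)$ of the $i$th rail is interior to the $k$th post, and the end $(a_i,y_k)$ of the $k$th rail is interior to the $i$th post. This accounts for all ends, and $F\subset H$. The rail with index $0$ contains the required row.
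\end{proof}

We use the following two facts. The first says that oriented site percolation has a critical value below $1$ (see \cite{Dur}), and the second is a case of \cite[Theorem~0.0]{LSS}.
\begin{itemize}
\item[(P1)] There is a $\rho<1$ such that, if the points of $\bZ^2$ are retained independently with probability $\rho$, then with positive probability the origin starts an infinite path of retained points with steps $(1,\pm1)$.
\item[(P2)] For every $\rho<1$ and $d<\infty$ there is an $\eta>0$ with the following property. Suppose that each variable of a $\{0,1\}$-valued field on $\bZ^2$ equals $1$ with probability at least $1-\eta$, and is independent of the family of variables at $\ell^\infty$-distance greater than $d$. Then the field stochastically dominates the product measure of density $\rho$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Take $\rho$ from (P1). By reflection and independence, the origin lies on a doubly infinite retained path with positive probability. By ergodicity of the vertical shift, almost surely $(0,j)$ lies on such a path for infinitely many positive and infinitely many negative $j$.

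By Lemma~\ref{lemma:safe} and (P2) with $d=6$, we can fix $\epsilon$ and $C$ so that, for small $p$, the indices of safe blocks dominate the retained points. Now $n=\lfloor w/h\rfloor\to\infty$ as $p\to0$. So, with probability tending to $1$, there is a safe path from a level in $[2,n]$ and another from a level in $[1-n,0]$. By Lemma~\ref{lemma:fence}, $H$ then contains two rows $[-w,w]\times\{y^\pm\}$ with $-w\le y^-<0<y^+\le w$.

Let $r=\lfloor p^{-2/3}\rfloor\le w$. By \eqref{eq:vacant}, with probability tending to $1$ there are two vacant columns $\{x^\pm\}\times[-w,w]$ with $-r\le x^-<0<x^+\le r$. As $rp\to0$, the segment $[-r,r]\times\{0\}$ is also vacant with probability tending to $1$. When all these events occur, Lemma~\ref{lemma:stable} applies to
$$
\bigl(\{x^-,x^+\}\times[y^-,y^+]\bigr)\cup\bigl([x^-,x^+]\times\{0\}\bigr),
$$
and so the origin is in $H$.
\end{proof}

It is noted in \cite{GHLS} that Theorem~\ref{thm:ub} persists if two occupied vertical neighbors also suffice to occupy an open site. The same proof gives this, once every horizontal segment is made two rows thick and the vertical segments run through both rows. Such a pair of rows in (S2) has $6(2w+1)\le\lambda/(4p)$ sites, so \eqref{eq:vacant} still applies.

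\section{Occupying the origin}\label{sec:lb}

Apart from its vacancy, we need only one property of $H$, which is immediate from the rule:
\begin{equation}\label{eq:corner}
\text{a site of $H$ with a horizontal and a vertical neighbor outside $H$ is closed.}
\end{equation}
We discard the null event that some horizontal or vertical half-line is vacant.

Regard $H$ as a plane graph with nearest-neighbor edges, and walk along it by the left-hand rule. That is, on arriving at a site, take the first available option among turning left, going straight, turning right, and reversing. This rule permutes the directed edges of $H$. Its orbits, which are the usual boundary walks of the faces, will be called \emph{contours}. A contour is either a finite \emph{loop} or doubly infinite, and every directed edge is used exactly once, by exactly one contour.

A change of direction of a contour is a \emph{corner}, and the straight run from one corner to the next is a \emph{side}. All sides are finite. A \emph{pivot} is a corner that is a right turn or a reversal.

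\begin{lemma}\label{lemma:pivot}
Pivots occur only at closed sites, and distinct pivots occur at distinct sites.
\end{lemma}

\begin{proof}
By symmetry, suppose that a contour arrives at $x$ from the south and has a pivot there. Then the west and north neighbors of $x$ are outside $H$, so $x$ is closed by \eqref{eq:corner}. The only other possible arrival at $x$ is from the east, and it is followed by a left turn.
\end{proof}

A \emph{stretch} is a finite sequence of distinct consecutive corners of a contour, together with the side that leaves each of them. A whole loop is an example. The \emph{length} of a stretch is the sum of the lengths of its sides. Its \emph{turning} is the sum, over its corners, of $1$ for a left turn, $-1$ for a right turn, and $-2$ for a reversal. A stretch of length $\ell$ is \emph{central} if it lies in $[-2\ell,2\ell]^2$. Let $Q_n=[0,n]\times\{0\}$.

\begin{lemma}\label{lemma:stretch}
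\leavevmode
\begin{itemize}
\item[\rm(a)] If the origin is not closed and lies in a finite component of $H$, then there is a central stretch with turning $-4$.
\item[\rm(b)] If $Q_n$ is initially occupied and $H$ has an infinite component, then there is a central stretch with turning at most $4$ and length at least $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be the component in question. It has at least one edge; in (a), this follows from \eqref{eq:corner}. Thicken the graph $D$ to its closed $\ell^\infty$-neighborhood of radius $1/4$ in the plane. The boundary of the thickening consists of simple polygonal curves, one running on the left of each contour of $D$. Such an \emph{outline} makes the same turns as its contour, with a reversal replaced by two right turns. Recall that, for a simple polygon with axis-parallel sides, the number of left turns minus the number of right turns is $4$ if it is traversed counterclockwise and $-4$ if clockwise. Note also that a loop whose outline surrounds the origin meets both axes, and so is central.

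For (a), take the outer boundary of the thickening. It surrounds the origin clockwise.

For (b), move from the origin in a straight line towards a site of $D$, and consider the first outline that is hit. If this is a closed curve, it separates the origin from $D$. As $D$ is unbounded, the curve surrounds the origin, and hence the whole segment $Q_n$, which is disjoint from the thickening. The corresponding loop is the required stretch.

Otherwise the outline is doubly infinite. Fix one of its corners. For a large integer $N$, follow the outline both ways from this corner until it first hits the boundary of the square $[-N-\frac12,N+\frac12]^2$. The resulting arc cuts the square into two polygons. The one on its left is traversed counterclockwise, and turns only left on the boundary of the square. So the corners along the arc form a stretch with turning at most $4$. This stretch contains a fixed site and its length tends to infinity with $N$. It is therefore central, and of length at least $n$, for large $N$.
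\end{proof}

Write $\bP_n$ for $\bP$ conditioned on $Q_n$ being initially occupied.

\begin{lemma}\label{lemma:peierls}
There is a $c>0$ such that the following hold for every small enough $p$ and $q=cp^2/\lambda$.
\begin{itemize}
\item[\rm(a)] $\bP(\text{there is a central stretch with turning $-4$})\le1/\lambda$.
\item[\rm(b)] $\bP_n(\text{there is a central stretch with turning at most $4$ and length at least $n$})\to0$ as $n\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We extract a short record from each stretch and take a union bound over the records. Let $R=100\lambda/p$, and let $K$ denote absolute constants, which may differ between occurrences.

\smallskip\noindent\emph{The record.}
The \emph{size} of a corner is $\lceil pa\rceil$, where $a$ is the length of the longer of the two sides of the contour that meet there. \emph{Mark} the corner if it is a pivot or if its size exceeds $100\lambda$. An unmarked corner is thus a left turn between two sides of length at most $R$.

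Let $t=-4$ in (a) and $t=4$ in (b). Consider a central stretch of length $\ell$ with turning at most $t$. Let its marked corners, in order, be at the sites $x_1,\dots,x_k$ and have sizes $m_1,\dots,m_k$, and put $M=\sum_i m_i\ge k$. Each marked corner contributes at least $-2$ to the turning, so
\begin{equation}\label{eq:balance}
\text{the stretch has at most $2k+t$ unmarked corners.}
\end{equation}
Hence $\ell\le M/p+(2k+t)R$. Assuming $n>4R$ in (b), we conclude in both cases that $k\ge1$ and
\begin{equation}\label{eq:length}
\ell\le 7MR.
\end{equation}
Let $W_i$ consist of the first $\lceil(m_i-1)/p\rceil$ sites, counted from $x_i$, of a longest side at the $i$th marked corner. The \emph{record} of the stretch is $\sigma=(x_i,m_i,W_i)_{i\le k}$. Let $\cR_t$ be the deterministic set of all records that arise in this way from some initial configuration.

\smallskip\noindent\emph{The probability of a record.}
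Fix $\sigma\in\cR_t$. If $\sigma$ arises, then $W=\bigcup_i W_i$ is vacant. Moreover, by Lemma~\ref{lemma:pivot}, the $x_i$ with $m_i\le100\lambda$ are distinct closed sites. Let $k'$ be their number. A site is incident to at most $8$ directed edges, so it lies on at most $8$ sides, and each side gives rise to at most two of the $W_i$. Therefore $|W|\ge\sum_i(m_i-1)/(16p)$. Under $\bP$, the probability that $\sigma$ arises is then at most
\begin{equation}\label{eq:weight}
q^{k'}(1-p)^{|W|-k}\le q^{k'}\prod_{i=1}^k 2e^{-m_i/16}\le\prod_{i=1}^k 2qe^{-m_i/32}=:\pi(\sigma).
\end{equation}
The second inequality holds because $e^{-m_i/32}\le p^3\le q$ when $m_i>100\lambda$ and $p$ is small. The same bound holds under $\bP_n$, since the conditioning cannot raise the probability that given sites are closed and other given sites are not initially occupied.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
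\draw[very thick] (0,1.3)--(0,0.4);
\draw[very thick] (1.7,1.3)--(1.7,0.4)--(2.6,0.4);
\draw[very thick] (4.2,1.3)--(4.2,0.4)--(7.8,0.4)--(7.8,1.0);
\draw[very thick] (9.4,1.3)--(9.4,0.4)--(12.6,0.4)--(12.6,2.6)--(11.8,2.6);
\foreach \x/\y in {0/1.3, 0/0.4, 1.7/1.3, 2.6/0.4, 4.2/1.3, 7.8/1.0, 9.4/1.3, 11.8/2.6}{
  \node[color=dred] at (\x,\y) {\Large$\boldsymbol\times$};
}
\node at (0,-0.2) {$j=0$};
\node at (2.15,-0.2) {$j=1$};
\node at (6,-0.2) {$j=2$};
\node at (11,-0.2) {$j=3$};
\node at (0,-0.8) {$p^{-1}$};
\node at (2.15,-0.8) {$p^{-2}$};
\node at (6,-0.8) {$\lambda p^{-2}$};
\node at (11,-0.8) {$\lambda^2p^{-2}$};
\end{tikzpicture}
\caption{Two consecutive marked corners of bounded size, with $j$ left turns between them. The bottom line gives the order of the number of possible displacements.}
\label{fig:arcs}
\end{figure}

\smallskip\noindent\emph{The number of records.}
Fix $k$ and $m_1,\dots,m_k$. For $i<k$, let $j_i$ be the number of unmarked corners between the $i$th marked corner and the next. By \eqref{eq:balance}, $\sum_i j_i\le 2k+t$, which leaves at most $2^{3k+4}$ choices for the sequence $(j_i)$. By centrality and \eqref{eq:length}, there are at most $KM^2\lambda^2p^{-2}$ choices for $x_1$.

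From $x_i$ to $x_{i+1}$ the stretch follows $j_i+1$ sides and turns only left (Figure~\ref{fig:arcs}). The first of these sides has length at most $m_i/p$, and the last at most $m_{i+1}/p$. If $j_i\ge1$, all of them have length at most $R$. Allowing for four initial directions, the number of possible values of $x_{i+1}-x_i$ is at most
$$
\begin{cases}
4m_i/p & \text{if } j_i=0,\\
4m_im_{i+1}/p^2 & \text{if } j_i=1,\\
4R\,(m_i+m_{i+1})/p & \text{if } j_i=2,\\
(3j_iR)^2 & \text{if } j_i\ge3.
\end{cases}
$$
For $j_i=2$ we used that the first and last sides have opposite directions, so that only the difference of their lengths matters. For $j_i\ge 3$ we used only that $\|x_{i+1}-x_i\|_\infty\le(j_i+1)R$. Now $p\lambda\le1$, and $j^2\le9\lambda^{j-3}$ for $j\ge3$ and $\lambda\ge2$. So each of the four bounds is at most
$$
Km_im_{i+1}\,p^{-2}\lambda^{j_i-1}.
$$
Finally, given $x_i$ and $m_i$, there are at most $4$ choices for $W_i$.

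Multiply these counts. The power of $p$ is $-2k$, and the power of $\lambda$ is
$$
2+\sum_{i<k}(j_i-1)\le k+t+3.
$$
As $M\le\prod_i 2m_i$, the number of records in $\cR_t$ with the given $k$ and $m_1,\dots,m_k$ is at most
\begin{equation}\label{eq:count}
\lambda^{t+3}\prod_{i=1}^k Km_i^4\,\lambda p^{-2}.
\end{equation}

\smallskip\noindent\emph{The union bound.}
Since $q\lambda p^{-2}=c$, the bounds \eqref{eq:weight} and \eqref{eq:count} give
$$
\sum_{\sigma\in\cR_t}\pi(\sigma)\le\lambda^{t+3}\sum_{k\ge1}\Bigl(Kc\sum_{m\ge1}m^4e^{-m/32}\Bigr)^k\le\lambda^{t+3},
$$
provided that $c$ is a small enough absolute constant. With $t=-4$, this proves (a). By \eqref{eq:length}, the probability in (b) is at most the sum of $\pi(\sigma)$ over those $\sigma\in\cR_4$ with $M\ge n/(7R)$. This is a tail of a convergent series, so it tends to $0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
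Fix $c$, $p$ and $q$ as in Lemma~\ref{lemma:peierls}. The event that $H$ has an infinite component is translation invariant, so its probability is $0$ or $1$. In the latter case it would also have probability $1$ under every $\bP_n$, contradicting parts (b) of Lemmas~\ref{lemma:stretch} and~\ref{lemma:peierls}. Thus all components of $H$ are almost surely finite. Parts (a) of the same two lemmas now give
\[
\bP(\text{the origin is in } H)\le q+\frac1\lambda\le\frac2\lambda.\qedhere
\]
\end{proof}

\end{document}
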